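\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\square$}

\title{HOW LARGE ARE QUANTUM FLUCTUATIONS?\\
A CONVERSE TO THE UNCERTAINTY PRINCIPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
This note bounds the irreducible fluctuations of any finite family of observables from above by commutators. Every invertible density matrix is a mixture of pure states whose mean covariance matrix is at most the skew information matrix plus half the square root of a matrix of squared commutators. The constant one half is optimal. It follows that a lattice Gibbs state, in any dimension and at any positive temperature, has one pure-state decomposition in which all sums of local observables have normal fluctuations. It also follows that $n$ matrices with commutators of norm at most $\varepsilon$ have a state with variance at most $\frac12\sqrt{n-1}\,\varepsilon$ per observable. This order in $n$ is optimal, and the bound fails in infinite dimension.
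\end{abstract}

\section{HOW MUCH OF A FLUCTUATION IS IRREDUCIBLE?}

The V\"axj\"o round table \cite{KAN} records opinions and proves no theorem. Its most definite statement is Accardi's criterion: classical physics has states in which nothing fluctuates, and quantum physics has none. Balian traced this irreducible randomness to the non-commutativity of the observables. Uncertainty relations establish one half of that thesis, since they show that commutators force fluctuations. The other half is the following question.

\medskip

{\it Once everything due to ignorance of the pure state has been removed, is the remaining fluctuation bounded by commutators?}

\medskip

Let $A_1,\dots,A_n$ be Hermitian $d\times d$ matrices, and write $A_u=\sum_j u_jA_j$ for $u\in\mathbb R^n$. An {\it ensemble} for a density matrix $\rho$ is a finite decomposition $\rho=\sum_\alpha p_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$ into pure states. Its mean covariance is the real symmetric $n\times n$ matrix $\Gamma$ defined by
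\[
u^T\Gamma u=\sum_\alpha p_\alpha\Var_{\psi_\alpha}(A_u).
\]
We ask how small $\Gamma$ can be made. The following is known.

\medskip

T\'oth, Petz and Yu \cite{TP,Yu}: For one observable the minimum is a quarter of the quantum Fisher information. The minimizing ensemble depends on the observable. For several observables, the least value of $\Tr\Gamma$ is used in uncertainty relations and in the study of separable states \cite{TF,CG,TPi}. I know of no general upper bound for it in terms of commutators.

\medskip

DeBonis, Loring and Sverdlov \cite{DLS}: Each point of the Clifford spectrum yields a state with $\sum_j\Var(A_j)\le2^{\lfloor n/2\rfloor}\sum_{j<k}\|[A_j,A_k]\|$. A partial trace over the spinor index removes the exponential factor. This leaves $(n-1)\varepsilon/2$ per observable when the commutators have norm at most $\varepsilon$. Lin \cite{Lin}, answering a question of Mumford, proved that states of small variance exist in infinite dimension too when the commutators are small enough. Recent lower bounds are in \cite{CIL}.

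\medskip

Bakshi, Liu, Moitra and Tang \cite{BLMT}: Gibbs states of local Hamiltonians are mixtures of product states at high temperature. For chains, Pilatowsky-Cameo, Styliaris, Bakshi and Malz \cite{PSBM} obtain products over blocks of length $\exp\exp O(\beta)$ at every inverse temperature $\beta\ge1$. Both results bound $\Gamma$ for local observables. Neither covers low temperatures in two or more dimensions.

\medskip

To state the answer, let $\rho$ be invertible and put
\[
r=\rho^{1/2},\qquad \langle X,Y\rangle_\rho=\operatorname{Re}\Tr(rX^*rY),\qquad X(t)=\rho^{it}X\rho^{-it}.
\]
The associated norm satisfies $\|X\|_\rho\le\|X\|$, where $\|X\|$ is the operator norm. Let $f$ be the probability density $f(t)=2/\cosh(2\pi t)$, and let $\widetilde A_k=\int f(t)A_k(t)\,dt$. Define two positive semidefinite $n\times n$ matrices by
\begin{align}
u^TIu&=\Tr(\rho A_u^2)-\|A_u\|_\rho^2,\label{I}\\
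u^TKu&=\sum_{k=1}^n\int f(t)\,\big\|[\widetilde A_k(t),A_u]\big\|_\rho^2\,dt.\label{K}
\end{align}
The matrix $I$ is the Wigner--Yanase skew information. It measures how far the observables are from commuting with the state. The matrix $K$ measures how far they are from commuting with one another. For a Gibbs state, it compares them at physical times of order $\beta$.

\bigskip

{\bf Theorem 1:} {\it Every ensemble for $\rho$ has $\Gamma\ge I$, and there is an ensemble with}
\begin{equation}
\Gamma\ \le\ I+\tfrac12K^{1/2}.\label{main}
\end{equation}

\medskip

The lower bound is known: skew information is convex in the state and equals the variance on pure states \cite{WY}. The new statement is (\ref{main}). It is a matrix inequality, so one ensemble serves all the observables $A_u$. It contains no factor depending on $d$, on $n$, or on the norms of the $A_j$.

\medskip

For $\rho=\one/d$, the norm $\|X\|_\rho$ is the normalized Hilbert--Schmidt norm $\|X\|_2=(\Tr X^*X/d)^{1/2}$. Then $I=0$ and $u^TKu=\sum_k\|[A_k,A_u]\|_2^2$. Some member of the ensemble does at least as well as the average, and $\Tr K^{1/2}\le(n\Tr K)^{1/2}$. This gives a converse to Accardi's criterion.

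\bigskip

{\bf Corollary 2:} {\it If $\|[A_j,A_k]\|_2\le\varepsilon$ for all $j,k$, then some pure state has}
\[
\frac1n\sum_j\Var(A_j)\le\tfrac12\sqrt{n-1}\;\varepsilon .
\]

\medskip

Compared with the Clifford spectrum bound, this gains a factor $\sqrt{n-1}$ and assumes less about the commutators.

\section{WHICH MEASUREMENT REMOVES THE REST?}

The proof measures all the $A_j$ weakly and repeatedly, in a way that preserves $\rho$, and keeps a running estimate of their values. Detailed balance then limits the error of the estimate.

\medskip

Several ideas are borrowed. Localization under continuous measurement was studied by Gisin and Percival \cite{GP}. Eldan \cite{El} used weak observation to split a classical measure into pieces of small covariance. The estimate is a linear filter in the manner of Kalman and Bucy. The use of reversibility to control displacement is familiar from Markov type inequalities \cite{NPSS}. The square root that enforces exact detailed balance comes from \cite{GCDK}, and measurements with this property are used in \cite{ChG,CJLY} to estimate thermal averages. Identities like (\ref{dir}) are known for quantum Gibbs samplers; see \cite{CR}. Everything needed is derived below.

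\medskip

Entries of operators are taken in an eigenbasis of $r$, with eigenvalues $r_a>0$. Put $\omega_{ab}=2\log(r_a/r_b)$, so that $X(t)_{ab}=e^{it\omega_{ab}}X_{ab}$. We shall use
\begin{equation}
\int f(t)e^{it\omega}dt=\frac1{\cosh(\omega/4)},\qquad
\frac1{\cosh(\omega_{ab}/4)}=\frac{2\sqrt{r_ar_b}}{r_a+r_b}.\label{ft}
\end{equation}

\bigskip

{\bf Step 1: The measurement.} Let $W_k=r^{1/2}\widetilde A_kr^{1/2}$. This matrix is Hermitian, and (\ref{ft}) gives $rW_k+W_kr=2rA_kr$. For small $h>0$ put $\eta=\sqrt{nh}$ and
\[
G_k=(\rho-\eta^2W_k^2)^{1/2},\qquad
T_{ks}=\frac{G_k+s\eta W_k}{\sqrt{2n}},\qquad M_{ks}=T_{ks}r^{-1},
\]
where $s=\pm1$. The $T_{ks}$ are Hermitian, and
\begin{equation}
\sum_sT_{ks}^2=\frac\rho n,\qquad
\sum_s s\,T_{ks}^2=\frac{2\eta}n\,rA_k^hr.\label{T}
\end{equation}
Here $A_k^h=\frac12r^{-1}(G_kW_k+W_kG_k)r^{-1}$, which tends to $A_k$ as $h\to0$. It follows that
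\[
\sum_{k,s}M_{ks}^*M_{ks}=\one,\qquad\sum_{k,s}M_{ks}\rho M_{ks}^*=\rho .
\]
Thus the $M_{ks}$ define a measurement that preserves $\rho$ on average.

On the real Hilbert space of Hermitian matrices with inner product $\langle\cdot,\cdot\rangle_\rho$, define $\Phi$ by
\[
r\Phi(X)r=\sum_{k,s}T_{ks}XT_{ks}=\frac1n\sum_k\big(G_kXG_k+\eta^2W_kXW_k\big).
\]
This map is symmetric, because $\langle X',\Phi X\rangle_\rho=\sum_{k,s}\Tr(X'T_{ks}XT_{ks})$. We have $G_k=r-\eta^2Y_k+O(\eta^4)$, where $rY_k+Y_kr=W_k^2$. Hence $\Phi=1-h\Lambda+O(h^2)$, with $\Lambda$ symmetric and
\begin{equation}
\langle X,\Lambda X\rangle_\rho=\sum_k\big(2\Tr(XrXY_k)-\Tr(XW_kXW_k)\big).\label{Lam}
\end{equation}

\bigskip

{\bf Step 2: The disturbance.} We claim that, for Hermitian $X$,
\begin{equation}
2\langle X,\Lambda X\rangle_\rho=\sum_k\int f(t)\big\|[\widetilde A_k(t),X]\big\|_\rho^2\,dt.\label{dir}
\end{equation}
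In particular, $\Lambda\ge0$ and $K_{jl}=2\langle A_j,\Lambda A_l\rangle_\rho$.

Fix $k$, drop that index, and put $Z=\widetilde A(t)=r^{-1/2}W(t)r^{-1/2}$. Expanding the commutator gives
\[
\|[Z,X]\|_\rho^2=2\Tr(XrX\,ZrZ)-\Tr(XZr\,XZr)-\Tr(XrZ\,XrZ).
\]
The entries of $ZrZ$ are $e^{it\omega_{ab}}(W^2)_{ab}/\sqrt{r_ar_b}$. By (\ref{ft}), their averages against $f$ are $2(W^2)_{ab}/(r_a+r_b)=2Y_{ab}$. So the first term averages to $4\Tr(XrXY)$.

The entries of $Zr$ and $rZ$ are $W_{ab}e^{(it-1/4)\omega_{ab}}$ and $W_{ab}e^{(it+1/4)\omega_{ab}}$. The last two traces therefore add up to
\[
\sum_{a,b,c,e}X_{ea}W_{ab}X_{bc}W_{ce}\;e^{it\nu}\,2\cosh(\nu/4),\qquad\nu=\omega_{ab}+\omega_{ce}.
\]
By (\ref{ft}) this averages to $2\Tr(XWXW)$. Comparison with (\ref{Lam}) proves (\ref{dir}).

\bigskip

{\bf Step 3: The running estimate.} Fix numbers $\gamma_1,\dots,\gamma_n>0$. Consider finite families of positive semidefinite matrices $\sigma_\alpha$ with sum $\rho$, each carrying a label $x_\alpha\in\mathbb R^n$. Start from the single matrix $\rho$ with label $0$. In each round, replace every pair $(\sigma,x)$ by the $2n$ pairs
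\[
(M_{ks}\sigma M_{ks}^*,\;x'),\qquad x'_j=(1-h\gamma_j)x_j+\tfrac12s\eta\gamma_j\delta_{jk}.
\]
The matrices still sum to $\rho$. Define Hermitian matrices $B_j$ and real numbers $S_{jl}$ by
\[
rB_jr=\sum_\alpha x_{\alpha j}\sigma_\alpha,\qquad S_{jl}=\sum_\alpha x_{\alpha j}x_{\alpha l}\Tr\sigma_\alpha .
\]
Using $M_{ks}r=T_{ks}$, (\ref{T}) and $\eta^2=nh$, we find that one round acts as
\begin{align*}
B_j'&=(1-h\gamma_j)\Phi(B_j)+h\gamma_jA_j^h,\\
S_{jl}'&=(1-h\gamma_j)(1-h\gamma_l)S_{jl}+\tfrac14h\gamma_j^2\delta_{jl}\\
&\quad+h\gamma_l(1-h\gamma_j)\langle B_j,A_l^h\rangle_\rho+h\gamma_j(1-h\gamma_l)\langle B_l,A_j^h\rangle_\rho .
\end{align*}
For $z=(B,S)$ this is an affine recursion $z'=z+h(L_hz+b_h)$ in a fixed finite-dimensional space. As $h\to0$, the coefficients $L_h,b_h$ converge to limits $L,b$. The map $L$ is block triangular, with diagonal blocks $-(\gamma_j+\Lambda)$ and $-(\gamma_j+\gamma_l)$. Its eigenvalues are therefore negative.

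For small $h$, the spectral radius of $1+hL_h$ is thus less than one, and the iterates converge to $-L_h^{-1}b_h$. Letting $h\to0$, we obtain finite families whose moments come arbitrarily close to the solution of $Lz+b=0$. That solution is given by
\begin{align}
B_j&=\gamma_j(\gamma_j+\Lambda)^{-1}A_j,\label{B}\\
(\gamma_j+\gamma_l)S_{jl}&=\gamma_l\langle B_j,A_l\rangle_\rho+\gamma_j\langle B_l,A_j\rangle_\rho+\tfrac14\gamma_j^2\delta_{jl}.\label{S}
\end{align}

\bigskip

{\bf Step 4: The error.} The mean square error of the labels is the matrix
\begin{align*}
E_{jl}&=\sum_\alpha\operatorname{Re}\Tr\big(\sigma_\alpha(A_j-x_{\alpha j})(A_l-x_{\alpha l})\big)\\
&=I_{jl}+\langle A_j,A_l\rangle_\rho-\langle B_j,A_l\rangle_\rho-\langle B_l,A_j\rangle_\rho+S_{jl}.
\end{align*}
Decompose each $\sigma_\alpha$ into pure states. A variance is at most the mean square deviation from any number, so the resulting ensemble has $\Gamma\le E$.

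The possible matrices $\Gamma$ form a compact set. Indeed, they form a slice of the convex hull of the compact set of pairs consisting of a pure state and its covariance matrix. It is therefore enough to bound $E$ at the limiting values (\ref{B}) and (\ref{S}).

Put $F_j=A_j-B_j$. Equation (\ref{S}) gives
\[
(\gamma_j+\gamma_l)(E_{jl}-I_{jl})=\gamma_j\langle F_j,A_l\rangle_\rho+\gamma_l\langle F_l,A_j\rangle_\rho+\tfrac14\gamma_j^2\delta_{jl}.
\]
Equation (\ref{B}) says that $(\gamma_j+\Lambda)F_j=\Lambda A_j$. Applying this for $j$ and then for $l$, we get
\[
\gamma_j\langle F_j,A_l\rangle_\rho
=\langle A_j-F_j,\Lambda A_l\rangle_\rho
=\tfrac12K_{jl}-\langle F_j,(\gamma_l+\Lambda)F_l\rangle_\rho .
\]
Consequently
\begin{equation}
E_{jl}=I_{jl}+\frac{\gamma_j}8\delta_{jl}+\frac{K_{jl}}{\gamma_j+\gamma_l}
-\langle F_j,F_l\rangle_\rho-\frac{2\langle F_j,\Lambda F_l\rangle_\rho}{\gamma_j+\gamma_l}.\label{E}
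\end{equation}
Both subtracted matrices are positive semidefinite. The first is a Gram matrix. The second is the integral over $t>0$ of the Gram matrices $2\langle e^{-\gamma_jt}F_j,\Lambda e^{-\gamma_lt}F_l\rangle_\rho$.

An orthogonal change of the family $(A_j)$ conjugates $\Gamma$, $I$ and $K$ in the same way, since the sum over $k$ in (\ref{K}) is invariant. We may therefore assume from the start that $K$ is diagonal. Choose $\gamma_j=2\sqrt{K_{jj}}+\theta$ with $\theta>0$. Then
\[
\frac{\gamma_j}8+\frac{K_{jj}}{2\gamma_j}\le\frac12\sqrt{K_{jj}}+\frac\theta8 ,
\]
so (\ref{E}) gives $E\le I+\frac12K^{1/2}+\frac\theta8\one$. Letting $\theta\to0$ and using compactness again proves Theorem 1. \fin

\section{CAN CRITICAL FLUCTUATIONS BE IRREDUCIBLE?}

In a magnet with $N$ spins, the thermal variance of the magnetization can grow faster than $N$ at a critical point, and like $N^2$ in an ordered phase. For one observable at a time, the excess is known to be reducible, by Yu's theorem and bounds on the quantum part of the variance; see \cite{FR}. Theorem 1 shows that one decomposition removes the excess for all observables together.

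\medskip

Consider finite-dimensional spins on a finite subset of $\mathbb Z^D$. Let $H$ be a sum of Hermitian terms with supports of diameter at most $\ell$. Suppose that the norms of the terms acting on any one site add up to at most $1$. Let the $A_j$ have norm at most $1$ and supports of diameter at most $\ell$, with each site in at most $m$ of these supports.

\bigskip

{\bf Corollary 3:} {\it For every $\beta\in[0,\infty)$, the state $\rho=e^{-\beta H}/\Tr e^{-\beta H}$ has an ensemble such that
\[
\sum_\alpha p_\alpha\Var_{\psi_\alpha}\Big(\sum_ju_jA_j\Big)\le C(1+\beta)^D\sum_ju_j^2\qquad\text{for all }u\in\mathbb R^n .
\]
The constant $C$ depends only on $D$, $\ell$ and $m$.}

\medskip

Proof: Below, $C$ denotes constants of this kind. The inequality between the logarithmic and arithmetic means gives $(r_a-r_b)^2\le\frac14(r_a^2-r_b^2)\omega_{ab}$. Hence
\[
u^TIu=\frac12\sum_{a,b}(r_a-r_b)^2|(A_u)_{ab}|^2\le\frac\beta8\Tr\big(\rho\,[A_u,[H,A_u]]\big).
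\]
The operator $[A_j,[H,A_k]]$ has norm at most $C$. It vanishes unless the supports of $A_j$ and $A_k$ are within distance $\ell$. Thus $I\le C\beta\,\one$.

The Lieb--Robinson bound \cite{LR,HK} states that
\[
\|[e^{-isH}A_ke^{isH},A_j]\|\le c\,e^{v|s|-\mu\Delta_{jk}}.
\]
Here $\Delta_{jk}$ is the distance between the supports, and $c,v,\mu>0$ depend only on $D$ and $\ell$. The commutator also has norm at most $2$. Since $A_k(t)$ is the evolution of $A_k$ for time $s=\beta t$, all row and column sums of the matrix with entries $\|[A_k(t),A_j]\|$ are at most $C(1+\beta|t|)^D$. By the Schur test,
\[
\sum_k\|[A_k(t),A_u]\|^2\le C(1+\beta|t|)^{2D}|u|^2 .
\]
Jensen's inequality, applied to $\widetilde A_k(t)=\int f(t')A_k(t+t')\,dt'$, now gives
\[
u^TKu\le\int(f*f)(t)\sum_k\|[A_k(t),A_u]\|^2\,dt\le C(1+\beta)^{2D}|u|^2,
\]
because $f*f$ has finite moments. Theorem 1 completes the proof. \fin

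\medskip

One may take for the $A_j$ all the spin components at all the sites. The same ensemble then controls the magnetization of every region, along every axis and at every wave vector. No assumption is made about phase transitions or mixing times. For chains the constant is linear in $\beta$, whereas the bound obtained from \cite{PSBM} is doubly exponential. The product structure proved there is a stronger kind of conclusion. Corollary 3 bounds an ensemble average for each $u$, and does not assert decay of correlations in each $\psi_\alpha$.

\section{IS THE BOUND THE BEST POSSIBLE?}

Theorem 1 becomes an equality in the limit of a pure state. Indeed, suppose that $r_1\to1$. By (\ref{ft}), the entries $(\widetilde A_k)_{1b}$ with $b\ne1$ tend to zero. So does the $(1,1)$ entry of $[\widetilde A_k(t),A_u]$, uniformly in $t$. All other entries have vanishing weight in $\|\cdot\|_\rho$, and hence $K\to0$.

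Three examples address the opposite case, $\rho=\one/d$, and Corollary 2.

\bigskip

{\bf Example 1: The constant one half.} {\it There are pairs of matrices of size $d\to\infty$, with $I=0$ and $K=\one$, such that every ensemble for $\one/d$ has $\Tr\Gamma\ge1-o(1)$.}

\medskip

Let $d=2m$. Let $T$ be the weighted shift $Te_k=w_ke_{k+1}$, with $w_k^2=2\min(k,2m-k)$. Write $T=A_1+iA_2$ with $A_1,A_2$ Hermitian. The matrix $J=i[A_1,A_2]=\frac12[T^*,T]$ is diagonal, with entries $+1$ for $k\le m$ and $-1$ for $k>m$. Thus $K=\one$.

We treat the two halves separately by a standard localization argument. Put $q=\lceil m^{3/4}\rceil$. Let $\vartheta$ be the diagonal matrix whose entries are $0$ for $k\le m$, increase linearly to $\pi/2$ at $k=m+q$, and then stay constant. Put $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. Then
\[
\|[A_j,\chi_i]\|\le\kappa:=\frac{\pi\sqrt{2m}}{2q}\longrightarrow0 .
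\]
For a unit vector $\psi$, let $X_j=A_j-\langle A_j\rangle_\psi$ and $V=\sum_j\|X_j\psi\|^2$. Robertson's inequality gives $\sum_j\|X_j\xi\|^2\ge|\langle\xi,J\xi\rangle|$ for every vector $\xi$. Together with $\chi_1^2+\chi_2^2=\one$ and the triangle inequality, this yields
\[
(\sqrt V+2\kappa)^2\ge\sum_{i,j}\|X_j\chi_i\psi\|^2\ge\langle J(\chi_1^2-\chi_2^2)\rangle_\psi .
\]
The diagonal matrix $J(\chi_1^2-\chi_2^2)$ has entries at least $-1$, and all but at most $q$ of them equal $1$. Averaging over any ensemble and using Minkowski's inequality, we get $(\sqrt{\Tr\Gamma}+2\kappa)^2\ge1-q/m$. \fin

\bigskip

{\bf Example 2: The square root of $n$.} {\it For $n\ge4$ and $\varepsilon>0$ there are $n$ Hermitian matrices with $\|[A_j,A_k]\|\le\varepsilon$ such that every state has $\frac1n\sum_j\Var(A_j)\ge\sqrt n\,\varepsilon/100$.}

\medskip

We use magnetic translations with flux through every coordinate plane. Let $N$ be the power of two with $n/4<N\le n/2$. There is an antisymmetric $N\times N$ matrix $\Omega$ with off-diagonal entries $\pm1$ and $\Omega^2=-(N-1)\one$. It is obtained from the $1\times1$ zero matrix by repeating
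\[
\Omega\mapsto\begin{pmatrix}\Omega&\Omega+\one\\ \Omega-\one&-\Omega\end{pmatrix}.
\]
Take $\theta=2\pi/q$, with the integer $q$ so large that $\lambda=\sqrt{N-1}\tan(\theta/2)\le\frac12$. Let $X,Z$ be the shift and clock unitaries on $\mathbb C^q$, with $ZX=e^{i\theta}XZ$. On $N$ copies of this space, the unitaries $U_j=X_j\prod_{k<j}Z_k^{\Omega_{jk}}$ satisfy
\[
U_jU_k=e^{i\theta\Omega_{jk}}U_kU_j .
\]
As observables take their $2N$ real and imaginary parts, together with $n-2N$ zero matrices. All commutators have norm at most $\theta$.

In a pure state $\psi$, the sum of the variances is $\sum_j(1-|\langle U_j\rangle|^2)$. Multiply the $U_j$ by phases so that $\langle U_j\rangle\ge0$, and put
\[
e_j=\|(\one-U_j)\psi\|^2=\|(\one-U_j^*)\psi\|^2=2(1-\langle U_j\rangle),\qquad\Sigma=\sum_je_j .
\]
The sum of the variances is at least $\Sigma/2$. The commutation relations give $[U_j,U_k]=i\Omega_{jk}\tan(\theta/2)(U_jU_k+U_kU_j)$, and therefore
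\[
\sum_{j,k}\Omega_{jk}\big\langle(\one-U_j)(\one-U_k)\big\rangle=i\tan(\theta/2)\sum_{j\ne k}\langle U_jU_k\rangle .
\]
The left side has modulus at most $\|\Omega\|\,\Sigma=\sqrt{N-1}\,\Sigma$. On the right side,
\[
\operatorname{Re}\langle U_jU_k\rangle=1-\tfrac12\|(U_j^*-U_k)\psi\|^2\ge1-e_j-e_k .
\]
Hence $\lambda(N-2\Sigma)\le\Sigma$, which gives $\Sigma\ge\lambda N/2$. The sum of the variances is thus at least $N\sqrt{N-1}\,\theta/8\ge n^{3/2}\theta/100$. Mixed states obey the same bound by concavity. Finally, multiply the observables by $\sqrt{\varepsilon/\theta}$. \fin

\bigskip

{\bf Example 3: Infinite dimension.} {\it For $n\ge124$ there are $n$ bounded self-adjoint operators with $\|[A_j,A_k]\|\le840/n$ such that every state has $\frac1n\sum_j\Var(A_j)\ge\frac14$.}

\medskip

For matrices with such commutators, Corollary 2 would give a state with variance at most $420/\sqrt n$ per observable. So for large $n$ this uncertainty relation has no finite-dimensional realization.

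We construct almost commuting isometries whose range projections have a bounded sum. They resemble the deformed creation operators of Bo\.zejko and Speicher \cite{BS}, with a different mechanism for the deformation.

Put $R=n/4-1\ge30$. A configuration $c$ is an $n$-tuple of finite words, possibly empty, whose letters are real numbers. The Hilbert space is $L^2$ of the configurations, with Lebesgue measure for each choice of word lengths. Write $c+_ju$ for $c$ with the letter $u$ appended to word $j$. Define
\[
Z(c)=1+\sum_{\text{letters }u\text{ of }c}e^u,\qquad\tau(c)=\log\big(Z(c)/R\big).
\]
Let $\varphi(x)=\sqrt2\sin\pi x$ on $[0,1]$, and $\varphi=0$ elsewhere. Set
\[
(V_j\psi)(c+_ju)=\varphi(u-\tau(c))\,\psi(c),
\]
and let $V_j\psi$ vanish where word $j$ is empty. Each $V_j$ is an isometry, because $\int\varphi^2=1$. The observables are $A_j=V_j+V_j^*$.

\medskip

Variances: Functions in the range of $V_j$ are supported on configurations $c$ in which the last letter $u$ of word $j$ satisfies $e^u\ge(Z(c)-e^u)/R$. This means $e^u\ge Z(c)/(R+1)$, which holds for at most $R+1$ words of any configuration. Hence
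\[
\sum_jV_jV_j^*\le R+1=n/4 .
\]
For a unit vector $\psi$ and $a=\langle A_j\rangle_\psi=2\operatorname{Re}\langle V_j\rangle_\psi$, we have $\|(V_j-a)\psi\|=1$. So the standard deviation of $A_j$ is at least $1-\|V_j^*\psi\|$. By Cauchy--Schwarz, the mean of these numbers over $j$ is at least $\frac12$. The mean variance is therefore at least $\frac14$, and concavity extends this to mixed states.

\medskip

Commutators: Let $j\ne k$. Write $x=u-\tau(c)$, $y=v-\tau(c)$ and $g(x)=\log(1+e^x/R)$, so that $\tau(c+_ju)=\tau(c)+g(x)$. For $a,b\in\{0,1\}$ put
\[
Q_{ab}(x,y)=\varphi(x-ag(y))\,\varphi(y-bg(x)).
\]
The definitions give
\begin{align*}
([V_j,V_k]\psi)(c+_ju+_kv)&=(Q_{10}-Q_{01})(x,y)\,\psi(c),\\
([V_j^*,V_k]\psi)(c+_kv)&=\int(Q_{11}-Q_{00})(x,y)\,\psi(c+_ju)\,du .
\end{align*}
Both functions vanish on configurations not of the displayed form. Each commutator is thus bounded in norm by the $L^2(\mathbb R^2)$ norm of its kernel.

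Wherever some $Q_{ab}$ is nonzero, we have $x,y\ge0$, and $M=\max(e^x,e^y)$ satisfies $M\le e(1+M/R)$. At such points
\[
g(x),\,g(y)\le\frac MR\le\frac e{R-e}\le\frac3R,\qquad x,y\le1.1 .
\]
The function $\varphi$ is bounded by $\sqrt2$ and has Lipschitz constant $\sqrt2\pi$. Any two of the $Q_{ab}$ therefore differ by at most $12\pi/R$, and only on $[0,1.1]^2$. Both commutators have norm at most $42/R$. Summing four such terms gives $\|[A_j,A_k]\|\le168/R\le840/n$. \fin

\bigskip

For finite systems, then, Balian's thesis holds in quantitative form: the irreducible fluctuation is bounded by the failure of the observables to commute with the state and with one another. Theorem 1 is a bound and not a formula. For a single observable, the exact value in \cite{Yu} is more precise.

One question is left open. Suppose that $\|[A_u,A_{u'}]\|\le\varepsilon|u||u'|$ for all $u,u'$. Must some state have variance $O(\varepsilon)$ per observable, independently of $n$? Theorem 1 gives only $O(\sqrt n\,\varepsilon)$, and the examples above do not decide the matter.

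\end{document}
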